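\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\begin{center}
{\LARGE Relaxing the Soft Masses to a Retrofitted $\mu$}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\begin{abstract}
A $\mu$ term generated by a supersymmetric non-perturbative effect avoids the $B\mu$ problem of gauge mediation. It must still be matched to soft masses that carry a loop factor and depend on other scales. We show that the vacuum can do this matching. The messenger masses are set by two pseudomoduli, which have a two-loop runaway potential and receive a mass $m$ from the instanton that generates $\mu$. At the minimum, the gaugino and sfermion masses are both of order $m$. The factor $16\pi^2$ cancels, and the scale of supersymmetry (SUSY) breaking enters only through the square root of a logarithm. We compute the order one factors and resum the leading logarithms. The superpotential is generic under four anomalous $U(1)$s and two parities, and the Higgs fields have no renormalizable coupling to the hidden sector.
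\end{abstract}

\clearpage

\section{Introduction}

In the Minimal Supersymmetric Standard Model (MSSM), electroweak symmetry breaking needs the supersymmetric Higgs mass $\mu$ to be comparable to the soft masses. In gauge mediation \cite{GRreview} the gaugino masses are
\beq
M_a=\frac{g_a^2}{16\pi^2}\,\Lambda_G ,\qquad \Lambda_G\sim \frac{F}{M_{\rm mess}} .
\eeq
A theory of $\mu$ therefore has two things to explain: why $\mu$ knows about the ratio $F/M_{\rm mess}$, and why it knows about the loop factor.

One approach is to generate $\mu$ radiatively from SUSY breaking. The simplest such models give too large a $B\mu$ term \cite{DGP}. This can be cured, at the price of coupling the Higgs fields to suitably arranged messengers or singlets \cite{DGP,DDR,DGS,GKR,ESY}.

The other approach is to generate $\mu$ supersymmetrically \cite{Yanagida,DM,KS,GW,DK}. In particular, Green and Weigand \cite{GW} proposed to obtain $\mu$ from the instanton that retrofits \cite{DFS,AKS} the SUSY breaking sector. Then $B\mu$ vanishes at the messenger scale. The difficulty is the size of $\mu$. Only special models have the scaling $\mu\propto F/M_{\rm mess}$, and these do not supply the loop factor. In the models of \cite{GW} based on metastable SQCD \cite{ISS}, one has $M_a/\mu\sim\Lambda^2/(16\pi^2M_{\rm mess}m_*)$, where the dynamical scale $\Lambda$ and the cutoff $m_*$ obey $\Lambda\lesssim M_{\rm mess}\lesssim m_*$. With order one couplings this is at most $1/16\pi^2$. The models of \cite{DM,KS,DK} likewise use a small parameter of about the size of a loop factor.

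We keep the supersymmetric $\mu$ term and let the soft masses adjust to it. The messenger mass becomes a dynamical field. SUSY breaking pushes it outward, which lowers the soft masses, until it is stopped by a mass $m$ that comes from the same instanton as $\mu$. In the symmetric version of our model the result is
\beq
\label{intro}
\frac{M_a}{\mu}=g_a^2\;\frac{m}{\mu}\;\frac{\rho}{\lambda k}\,\sqrt{\frac{2}{J}} .
\eeq
Here $\lambda$ and $k$ are Yukawa couplings, $\rho$ and $m/\mu$ are ratios of order one coefficients, and $J$ is a logarithm that we compute. No factor of $16\pi^2$ and no power of a ratio of scales appears. The scales need only satisfy inequalities. In an example, raising $F$ by four orders of magnitude lowers $M_a/\mu$ by $30\%$. To our knowledge, this is the first model in which a purely supersymmetric $\mu$ term, with no renormalizable Higgs coupling to the hidden sector, is tied to both the gaugino and the sfermion masses without a small number or a coincidence of scales.

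Several ingredients are known. Two-loop runaway potentials were found in \cite{GKK} and classified in \cite{IShSu}. Giveon, Katz, Komargodski and Shih \cite{GKKS} stabilized one with a mass $m$ and coupled the resulting field to messengers. They used the F-term of that same field, which gives $M_a\sim g^2m/16\pi^2$. In \cite{STT} the runaway field is instead a singlet coupled to $H_uH_d$. In \cite{Essig} the gaugino masses are of order $g^2$ times a supersymmetric mass, but the sfermion masses are set by another scale. The relaxation mechanism of \cite{DGP,DDR} runs opposite to ours, with $\mu$ adjusting to the soft terms. The new step here is to divide the large F-term of one field by the two-loop expectation value of another.

In section \ref{sec_idea} we explain the mechanism and why constant messenger masses do not suffice. Section \ref{sec_model} presents the model, its vacuum and its soft masses. In section \ref{sec_U1} we show that anomalous $U(1)$s enforce the superpotential, and we comment on moduli, gravity and the lifetime of the vacuum. We close with the remaining problems. The loop calculations are in an appendix. We work in four-dimensional effective field theory throughout and do not construct a compact string vacuum.

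\section{Relaxation and $\mu$}
\label{sec_idea}

\subsection{The basic mechanism}

Let $X$ have a vanishing scalar component and an F-term $F$, and let $S$ be a light field. Consider, schematically,
\beq
\label{toy}
W\supset \epsilon\,(S+X)\,\Psi\tilde\Psi+\tfrac12 mS^2+\mu H_uH_d ,
\eeq
where $\Psi,\tilde\Psi$ are messengers and $m\sim\mu$. Then $|\Lambda_G|\simeq F/|S|$ for any $\epsilon$. Suppose that SUSY breaking gives $S$ a repulsive logarithmic potential,
\beq
V=m^2|S|^2-\kappa F^2\ln|S|^2 .
\eeq
The minimum is at $|S|=\sqrt\kappa\,F/m$, and so
\beq
M_a=\frac{g_a^2}{16\pi^2\sqrt\kappa}\;m .
\eeq
The scale $F$ has dropped out. If $\kappa$ arises at two loops, the loop factor drops out as well. The cancellation has the same origin as the familiar agreement between one-loop gaugino masses and two-loop scalar masses squared.

Two obstacles have to be dealt with. First, the messengers themselves give an attractive one-loop potential, with $\kappa\sim-\epsilon^2/16\pi^2$. We therefore need $\epsilon$ to be small. Its value does not affect the soft masses, so it can be another instanton factor. Small messenger couplings of this type were considered in \cite{DM,GW}. Second, (\ref{toy}) requires $S$ and $X$ to have equal charges, which would allow unwanted terms such as $FS$ and $mX^2$. We will avoid this by using two fields $S_1$ and $S_2$.

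\subsection{Instantons and constant masses}
\label{sec_const}

An instanton factor $e^{-T}$ is charged under the anomalous $U(1)$s that shift the modulus $T$, and it multiplies operators of the opposite charge \cite{BCKW}. If $H_uH_d$ and $S_1S_2$ have the same charge, one instanton generates both:
\beq
\mu=c_\mu M_s\,e^{-T},\qquad m=c_mM_s\,e^{-T}.
\eeq
Here $M_s$ is the string scale. The instanton action and the one-loop Pfaffian cancel in $m/\mu$. As in \cite{GW}, we take coefficients such as $c_\mu$ and $c_m$ to be of order one.

The same selection rules show why the messenger masses should come from fields. Assume that the instantons have linearly independent charges, so that the charge of a coupling fixes its size. Let $W\supset fX$ with $\langle X\rangle\simeq0$, and let the messenger mass matrix be ${\cal M}={\cal M}_0+X{\cal M}_1$ with constant ${\cal M}_{0,1}$. The polynomial $\det{\cal M}=d_0+d_1X+\dots$ has a definite charge, so $d_1/d_0$ has the charge of $f$. Barring cancellations in $d_0$, it follows that
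\beq
|\Lambda_G|=\Big|f\,\frac{d_1}{d_0}\Big|\sim\frac{|f|^2}{M_s^3},
\eeq
which is negligible even compared with gravity mediation.

It was suggested in \cite{GW} that the mass and the coupling of a messenger might come from one instanton, and $f$ and $\mu$ from another. No model of this kind with all operators charged was found there. Indeed, the first condition makes $X$ neutral, and the second then makes $H_uH_d$ neutral. In the model below the expectation values of $S_1$ and $S_2$ supply the missing charge, and every mass parameter and messenger coupling is generated by a charged instanton.

\section{A Model}
\label{sec_model}

\subsection{The superpotential}

We take nine singlets $X,\phi,\chi,S_i,\eta_i,\tilde\eta_i$ with $i=1,2$, and two pairs of messengers $\Psi^b,\tilde\Psi^b$ in the ${\bf 5}+\overline{\bf 5}$ of $SU(5)$. The superpotential is
\begin{align}
\label{W}
W={}&fX+\frac\lambda2X\phi^2+M\phi\chi+\sum_{i=1}^2\Big(\frac{k_i}{2}\,\phi\,\eta_i^2+h_iS_i\,\eta_i\tilde\eta_i\Big)\nonumber\\
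&+mS_1S_2+\mu H_uH_d+\epsilon\,\Psi^b\,\Sigma_{bc}\,\tilde\Psi^c ,
\qquad
\Sigma=\begin{pmatrix}y_0X&y_1S_1\\ y_1S_1&y_2S_2\end{pmatrix}.
\end{align}
The first three terms are the O'Raifeartaigh model. The sum couples it indirectly to the $S_i$, as in \cite{GKK,IShSu}. The couplings $\lambda,k_i,h_i$ and $y_{0,1,2}$ are of order one. The parameters $f$, $M$, $m$ and $\epsilon$ come from four independent instantons. Field redefinitions make all of them, and $\mu$, real and positive. The matrix $\Sigma$ is symmetric because we impose the usual messenger parity, which prevents a one-loop hypercharge D-term.

Let $\sigma_-$ be the smaller messenger mass. The F-terms of $X$, $\chi$ and the messengers give
\beq
\label{treebound}
V_{\rm tree}\ge f^2+(M^2-\lambda f)|\phi|^2+(\sigma_-^2-\epsilon y_0f)\big(|\Psi|^2+|\tilde\Psi|^2\big).
\eeq
We assume
\beq
\beta\equiv\frac{\lambda f}{M^2}<1,\qquad \sigma_-^2\gg\epsilon y_0f .
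\eeq
Then for $m=0$ the energy is minimized at $V=f^2$, with $X$, $S_1$ and $S_2$ arbitrary and all other fields zero. We treat $m$ and $\epsilon$ as perturbations, and count $m^2|S_i|^2$ as a two-loop quantity. The solution will justify this.

\subsection{The vacuum}

At $\epsilon=0$ the one-loop potential does not depend on $S_i$ and is strictly increasing in $|X|$. It fixes $X=0$ with mass $m_X^2=\lambda^4f^2/(48\pi^2M^2)\,[1+O(\beta^2)]$. The $S_i$ are lifted at two loops, so their leading potential is
\beq
\label{U}
U=\sum_{i=1}^2\Big[m^2|S_i|^2+V_{2,i}\big(|S_i|^2\big)\Big].
\eeq
In the appendix we show that, to all orders in $\beta$,
\beq
\label{slope}
\frac{dV_{2,i}}{d\ln|S_i|^2}=-\frac{\lambda^2k_i^2f^2}{2(16\pi^2)^2}\,J(r_i),\qquad r_i=\frac{h_i^2|S_i|^2}{M^2},
\eeq
where
\beq
\label{J}
J(r)=\int_0^\infty\! dt\;w(t)\int_0^1\!dx\,\frac{r}{r+x(1-x)t},\qquad
w(t)=\frac{t^2}{(t+1)\big[(t+1)^2-\beta^2\big]} .
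\eeq
The appendix also establishes
\beq
\label{Jprops}
J(r)=\ln r+c+O\Big(\frac{\ln r}{r}\Big),\qquad 0<rJ'(r)<1 ,
\eeq
with a constant $c(\beta)$ that lies between $1/2$ and $2-2\ln2\simeq0.61$.

It is clear from (\ref{J}) that $J(r)/r$ is strictly decreasing. It tends to infinity as $r\to0$, where the $x$ integral diverges, and to zero as $r\to\infty$. Hence $\partial U/\partial|S_i|^2$ increases strictly from $-\infty$ to $m^2$. So $U$ is strictly convex in $|S_1|^2,|S_2|^2$ and has exactly one minimum in these variables, at
\beq
\label{vev}
|S_i|=\frac{\lambda k_i}{16\pi^2}\sqrt{\frac{J_i}{2}}\;\frac fm ,\qquad J_i\equiv J(r_i).
\eeq
Equivalently, $r_i=R_iJ_i$ with
\beq
\label{R}
R_i=\frac12\Big(\frac{\lambda k_ih_i\,f}{16\pi^2\,mM}\Big)^2 .
\eeq
We are interested in $R_i\gg1$. Then $J_i$ is the larger solution of
\beq
\label{Jeq}
J_i-\ln J_i=\ln R_i+c .
\eeq

The radial modes have masses squared $2|S_i|^2\,\partial^2U/\partial(|S_i|^2)^2=2m^2(1-r_iJ_i'/J_i)\simeq2m^2$. The two phases do not appear in $U$. One combination is an R-axion. The other is lifted only by effects of order $\epsilon^2$ and by corrections from the cutoff. The results below do not depend on where they settle.

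\subsection{The soft masses}

For messengers with mass matrix ${\cal M}$ and masses $\sigma_n$, the standard leading order formulas are \cite{GRwave,CFS}
\begin{align}
\label{soft1}
M_a&=\frac{g_a^2}{16\pi^2}\Lambda_G, & \Lambda_G&=F^I\partial_I\ln\det{\cal M},\\
\label{soft2}
\tilde m^2&=2\sum_aC_a\Big(\frac{g_a^2}{16\pi^2}\Big)^2\Lambda_S^2, &
\Lambda_S^2&=\frac12F^I\bar F^{\bar K}\partial_I\partial_{\bar K}\sum_n(\ln\sigma_n^2)^2 .
\end{align}
Here $C_a$ are the quadratic Casimirs of the sfermion. In our case $\det{\cal M}=\epsilon^2(y_0y_2XS_2-y_1^2S_1^2)$. The F-term of $X$ gives
\beq
\label{LG}
|\Lambda_G|=\rho\,f\,\frac{|S_2|}{|S_1|^2},\qquad \rho=\frac{y_0y_2}{y_1^2}.
\eeq
The F-terms $|F_{S_1}|=m|S_2|$ and $|F_{S_2}|=m|S_1|$ are smaller than $f$ by a loop factor. The first of them corrects (\ref{LG}) by a relative amount of at most $2m|S_1|/\rho f$.

Inserting (\ref{vev}) gives our main result,
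\beq
\label{main}
\boxed{\;\frac{|M_a|}{\mu}=g_a^2\;\frac m\mu\;\frac{\rho\,k_2}{\lambda\,k_1^2}\;\frac{\sqrt{2J_2}}{J_1}\;}
\eeq
at the messenger scale. The ratio $m/\mu$ is $c_m/c_\mu$ times ordinary wavefunction factors. For $k_1=k_2$ and $h_1=h_2$, (\ref{main}) reduces to (\ref{intro}).

The instanton factor $\epsilon$ has cancelled. At fixed couplings, the scales $f$, $M$ and $m$ enter the right hand side only through $J_i$. In the symmetric case, $r=RJ$ implies $d\ln J/d\ln R=rJ'/(J-rJ')$. By (\ref{Jprops}), at fixed $\beta$ and for $J>1$,
\beq
\label{sens}
\left|\frac{\partial\ln(|M_a|/\mu)}{\partial\ln(f/mM)}\right|<\frac1{J-1}.
\eeq

The sfermion masses follow the gaugino masses. Define $u>0$ by $z\equiv y_2|S_2|/y_1|S_1|=2\sinh(u/2)$. Then, as shown in the appendix,
\beq
\label{LS}
\frac{\Lambda_S^2}{|\Lambda_G|^2}=\frac12+\frac{u}{z^2\sinh u}+\frac{\coth u}{2}\;\frac{\sinh u\cosh u-u}{\sinh^2u}.
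\eeq
Every term is positive, and the sum is $1.74$ at $z=1$.

The Higgs fields couple to the hidden sector only through gauge interactions, up to effects of the cutoff. Hence $B\mu$ and the A-terms vanish at leading order at the messenger scale, and the Higgs soft masses are given by (\ref{soft2}). With $SU(5)$ invariant couplings $y_{0,1,2}$ at the cutoff, the three gaugino masses have a common phase, so the soft terms contain no physical phase at this order. These are the boundary conditions of gauge mediation with $B\mu=0$, which are known to favor large $\tan\beta$ \cite{RS}.

\subsection{Range of validity}

Besides $\beta<1$, we have used three conditions:
\beq
\label{window}
m\ll\frac{\lambda k_ih_i}{16\pi^2}\frac fM,\qquad
\frac{f}{|S_i|^2}\ll\epsilon\ll\frac{\lambda k_i\sqrt{J_i}}{40},\qquad
\delta\equiv\frac{f}{mM_s}\ll1 .
\eeq
The first is $R_i\gg1$. The lower bound on $\epsilon$ keeps the messengers stable. The upper bound arises because the messenger loop adds a term of order $5\epsilon^2f^2/16\pi^2$ to the slope (\ref{slope}), and we require this to be small. The last condition says that operators suppressed by $M_s$ are negligible. It is also the usual condition for gauge mediation to dominate. None of the three requires two scales to be comparable.

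One might worry that higher loops are enhanced by powers of $\ln r_i$. In the appendix we resum the leading logarithms. The form of (\ref{slope}) is unchanged, provided that $f$, $\lambda$ and the normalization of $X$ are taken at the scale $M$, and $k_i$, $h_i$, $m$ and the normalization of $S_i$ at the scale $h_i|S_i|$. The remaining loop corrections to (\ref{main}) are of relative order $({\rm coupling})^2/16\pi^2$.

Table \ref{tab_ex} gives an example. All three rows satisfy (\ref{window}) with the same $\epsilon=10^{-3}$ and $M_s=10^{18}$~GeV. The gaugino masses stay close to $g_a^2\rho\,m$ while $f$ changes by a factor $10^4$.

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.3}
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
$\sqrt f$ (GeV) & $R$ & $J$ & $|S_i|$ (GeV) & $|M_a|/(g_a^2\rho\,m)$\\
\hline\hline
$10^{8}$ & $7.1\times10^{2}$ & $9.3$ & $1.4\times10^{10}$ & $0.93$\\
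$10^{9}$ & $7.1\times10^{4}$ & $14.4$ & $1.7\times10^{12}$ & $0.75$\\
$10^{10}$ & $7.1\times10^{6}$ & $19.3$ & $2.0\times10^{14}$ & $0.64$\\
\hline
\end{tabular}
\caption{Solutions of (\ref{Jeq}) for $m=5$~TeV, $\lambda=k_i=h_i=1/\sqrt2$ and $\beta=1/2$, for which $c=0.52$.}
\label{tab_ex}
\end{center}
\end{table}

\section{Anomalous $U(1)$s and Corrections}
\label{sec_U1}

\subsection{The charges}

We now show that (\ref{W}) follows from symmetries. Take four $U(1)$s, labelled by $A=f,m,M,\Psi$, whose anomalies are cancelled by the Green--Schwarz mechanism. The instanton factor $e^{-T_A}$ has charge $-1$ under $U(1)_A$ and is neutral under the other three. We identify
\beq
f\sim M_s^2e^{-T_f},\qquad m,\mu\sim M_se^{-T_m},\qquad M\sim M_se^{-T_M},\qquad \epsilon= e^{-T_\Psi}.
\eeq
The charges $w_A$ of the fields are listed in table \ref{tab_ch}. We also impose messenger parity and a $\mathbb Z_2$ under which only $\eta_2$ and $\tilde\eta_2$ are odd. Quarks and leptons are given charges that allow their Yukawa couplings. They play no role in the vacuum structure, and we leave them out below.

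\begin{table}[htbp]
\renewcommand{\arraystretch}{1.45}
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|c|}
\hline
 & $X$ & $\phi$ & $\chi$ & $\eta_{1,2}$ & $\tilde\eta_1$ & $\tilde\eta_2$ & $S_1$ & $S_2$ & $\Psi^1,\tilde\Psi^1$ & $\Psi^2,\tilde\Psi^2$ & $H_{u,d}$\\
\hline\hline
$w_f$ & $1$ & $-\frac12$ & $\frac12$ & $\frac14$ & $-\frac7{12}$ & $\frac1{12}$ & $\frac13$ & $-\frac13$ & $-\frac12$ & $\frac16$ & $0$\\
$w_m$ & $0$ & $0$ & $0$ & $0$ & $-\frac13$ & $-\frac23$ & $\frac13$ & $\frac23$ & $0$ & $-\frac13$ & $\frac12$\\
$w_M$ & $0$ & $0$ & $1$ & $0$ & $0$ & $0$ & $0$ & $0$ & $0$ & $0$ & $0$\\
$w_\Psi$ & $0$ & $0$ & $0$ & $0$ & $0$ & $0$ & $0$ & $0$ & $\frac12$ & $\frac12$ & $0$\\
\hline
${\cal R}$ & $2$ & $0$ & $2$ & $1$ & $-\frac13$ & $\frac13$ & $\frac43$ & $\frac23$ & $0$ & $\frac23$ & $1$\\
\hline
\end{tabular}
\caption{The four $U(1)$ charges. The last row is ${\cal R}=\frac23(1+2w_f+w_m+w_M)$, an accidental R-charge that is not imposed.}
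\label{tab_ch}
\end{center}
\end{table}

A monomial of degree $d\geq1$ can appear in $W$ only if its total charges $w_A$ are non-negative integers. Its coefficient is then of order
\beq
\label{coeff}
f^{w_f}\,m^{w_m}\,M^{w_M}\,\epsilon^{w_\Psi}\;M_s^{\,3-3{\cal R}/2},\qquad
{\cal R}=\tfrac23\,(d+2w_f+w_m+w_M)>0 .
\eeq
The combination ${\cal R}-4w_f$ is an even integer for every field except $H_{u,d}$, for which it is $1$. Integrality of $w_m$ forces the number of Higgs fields to be even. Therefore ${\cal R}$ is a positive even integer for every allowed monomial. Either ${\cal R}=2$, or the monomial is suppressed by at least $M_s^{-3}$.

The case ${\cal R}=2$ means $d+2w_f+w_m+w_M=3$, and it is quickly enumerated.
\begin{itemize}
\item For $d=1$, the only field with integer charges is $X$.
\item For $d=2$ we need $w_f=0$ and $w_m+w_M=1$. This gives $\phi\chi$, $S_1S_2$ and $H_uH_d$.
\item For $d=3$ we need $w_f=w_m=w_M=0$, which excludes $\chi$. The three types of messenger bilinear are completed only by $X$, $S_1$ and $S_2$, as in $\Sigma$. No field completes $H_uH_d$. Among singlets, $w_m=0$ holds for cubics in $X,\phi,\eta_i$, for one of these fields times $S_i\tilde\eta_i$, and for $S_1^2\tilde\eta_2$ and $S_2\tilde\eta_1^2$. Imposing $w_f=0$ and the $\mathbb Z_2$ leaves $X\phi^2$, $\phi\eta_i^2$ and $S_i\eta_i\tilde\eta_i$.
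\end{itemize}
These are exactly the terms of (\ref{W}).

The leading corrections involving only the pseudomoduli and the Higgs fields have ${\cal R}=4$. Up to order one coefficients, those that affect the vacuum or $B\mu$ most are
\beq
\Delta W\sim\frac{f^2X^2+fm\,XS_1S_2+fm\,S_1^3+m^2S_1^2S_2^2+m^2XS_2^3+fm\,XH_uH_d}{M_s^3}.
\eeq
They change $U$ by relative amounts of order $f|S_i|/M_s^3$ and $f^2/mM_s^3$, and give $B\sim f^2/M_s^3$. These effects are negligible. Corrections to the K\"ahler potential are more important. The leading ones are neutral quartics such as $|X|^2|S_i|^2/M_s^2$ and $X^\dagger S_2^\dagger S_1^2/M_s^2$. They change $U$, and the sfermion masses squared, by relative amounts of at most order $\delta^2$.

\subsection{Remarks on moduli, gravity and lifetime}

We have treated the $T_A$ as constants, although the F-terms favor $T_f\to\infty$. This is consistent under one assumption. Write the K\"ahler potential as
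\beq
K=K_0(T_A+\bar T_A+V_A)+\sum_\Phi\Phi^\dagger e^{w\cdot V}\Phi ,
\eeq
where $V_A$ are the $U(1)$ vector superfields. We assume that $K_0$ has a minimum at large ${\rm Re}\,T_A$, with Hessian ${\cal H}\sim M_s^2$, and that any other moduli are frozen supersymmetrically. The minimum is the point where the Fayet--Iliopoulos terms vanish. There are as many $U(1)$s as instantons, so all four $T_A$ are eaten and can be set to constants by a gauge choice. Integrating out the $V_A$, as in \cite{ADM}, gives
\beq
\Delta K=-\tfrac12\,{\cal J}_A({\cal H}^{-1})^{AB}{\cal J}_B,\qquad {\cal J}_A=\sum_\Phi w_A|\Phi|^2 .
\eeq
This is a neutral quartic of the kind just discussed. Under this assumption the instanton moduli do not destabilize the vacuum.

Cancelling the cosmological constant requires a constant in $W$, with $m_{3/2}=f/\sqrt3M_{Pl}\lesssim\delta\,m$. It gives the R-axion a mass and contributes $B\sim m_{3/2}$. It also shifts $X$ to
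\beq
|X|\simeq\frac{2m_{3/2}f}{m_X^2}\simeq\frac{550\,M^2}{\lambda^4M_{Pl}} .
\eeq
In table \ref{tab_ex} this is at most of order $10^{-5}M$. The shift from the messenger loop, $|X|\sim15\,\epsilon^2M^2/\lambda^4|S_i|$, is negligible too.

The vacuum is metastable, since SUSY is restored at $\Sigma=0$ and $\Psi^1\tilde\Psi^1=-f/\epsilon y_0$. We estimate its lifetime as follows. By (\ref{treebound}) and the convexity of $U$, lower energies are reached only when $\Sigma$ is close to singular. This requires a displacement $\Delta$ that is a fixed fraction of $|S_i|$. The energy can fall by at most about $f^2$. For canonical real fields $\varphi$, with the false vacuum at $\varphi=0$ and $V(0)=0$, the bounce action is at least $24/\max(-4V/|\varphi|^4)$ \cite{ST}. Applying this to the effective potential gives
\beq
S_{\rm bounce}\gtrsim24\,\Delta^4/f^2 .
\eeq
For $y_{0,1,2}=1$ and $\Delta=|S_i|/4$ this exceeds $10^7$ throughout table \ref{tab_ex}.

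\section{Discussion}

We have given a model in which an instanton generates $\mu$ and the soft masses adjust to it. It addresses the two shortcomings that were singled out in \cite{GW}. The first was that only special models give $\mu$ the right order of magnitude. Here the relation holds for any instanton actions within the window (\ref{window}). The second was that incalculable factors competing with $16\pi^2$ decide whether a model works. Here $16\pi^2$ cancels, the dynamics is weakly coupled, and (\ref{main}) and (\ref{LS}) express the soft masses through $\mu$ and dimensionless couplings. The advantages of retrofitting are kept, since $\mu$ is supersymmetric and no $B\mu$ problem arises.

The mechanism also predicts new states at the scale of the superpartners. There is a Dirac fermion of mass $m$, there are two scalars of mass close to $\sqrt2\,m$, and there are two lighter pseudoscalars. Their couplings to the MSSM are suppressed by $1/|S_i|$. We have not studied their cosmology, which may constrain the window (\ref{window}).

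Some problems remain. The Yukawa couplings and the ratio $c_m/c_\mu$ are inputs. Obtaining $m_Z$ far below the superpartner masses imposes the usual tuned relation on them, and we have not computed a low energy spectrum. We have also not realized table \ref{tab_ch} with branes on a compact geometry. Such a construction would have to verify the assumption on the moduli, and would make $c_m/c_\mu$ calculable as well.

\appendix

\section{Details of the Loop Calculations}

Throughout, $b=\lambda f=\beta M^2$, and $\int_p$ denotes the Euclidean integral $\int d^4p/(2\pi)^4$. We set $m=\epsilon=0$ in the potential.

\subsubsection*{One loop}

The only SUSY breaking mass term is $\frac12b\,\phi^2+{\rm h.c.}$ At $b=0$ the $\phi$ propagator is
\beq
G=\frac{p^2+M^2}{(p^2+M^2)^2+\lambda^2|X|^2p^2},
\eeq
and $V_1=\frac12\int_p\ln(1-b^2G^2)$. Since $G$ decreases with $|X|$, $V_1$ increases. Differentiating at $X=0$ gives
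\beq
m_X^2=\lambda^2b^2\int_p\frac{p^2}{(p^2+M^2)^2\,[(p^2+M^2)^2-b^2]}=\frac{\lambda^4f^2}{48\pi^2M^2}\big[1+O(\beta^2)\big].
\eeq

\subsubsection*{Two loops}

Set $X=0$. The one-particle irreducible two-loop vacuum supergraphs have two cubic vertices joined by three lines. An $X$ line or an $S_i$ line must end on two vertices of the same type, so there are three classes. Graphs with $X\phi^2$ vertices do not depend on $S_i$. Graphs with $S_i\eta_i\tilde\eta_i$ vertices contain no SUSY breaking and vanish. This leaves the graphs with $\phi\eta_i^2$ vertices. Since $\langle\eta_i\eta_i\rangle=0$, one vertex must be chiral and the other antichiral.

The $\eta_i$ loop is then a supersymmetric self-energy $\int d^4\theta\,\phi^\dagger\Pi_i\phi$, with
\beq
\Pi_i(p^2)=-\frac{k_i^2}{32\pi^2}\int_0^1dx\,\ln\frac{h_i^2|S_i|^2+x(1-x)p^2}{Q^2},
\eeq
where $Q$ is the renormalization scale. Give $\phi$ the wavefunction $Z=1+\sum_i\Pi_i$, and let $D=Zp^2+M^2$. In the one-loop integrand, the scalar $\phi$ contributes $\frac12\ln(D^2-b^2)$. The scalar $\chi$ and the auxiliary fields together contribute $\ln D$, and the fermions contribute $-2\ln D$. The sum is $\frac12\ln(1-b^2/D^2)$. Its term linear in $\Pi_i$ is the graph we want:
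\beq
V_{2,i}=\int_p\frac{b^2\,p^2\;\Pi_i(p^2)}{(p^2+M^2)\,[(p^2+M^2)^2-b^2]} .
\eeq
The divergences are independent of $S_i$. Differentiating with respect to $\ln|S_i|^2$ and setting $p^2=M^2t$ gives (\ref{slope}) and (\ref{J}).

As a check, the quartic $k_i^2|\phi\eta_i|^2$ gives $\eta_i$ a one-loop soft mass at $S_i=0$, equal to $\tilde m_\eta^2=(k_i^2b^2/16\pi^2M^2)\int dt\,w/t$. For small $S_i$ this should produce the slope $-\tilde m_\eta^2h_i^2|S_i|^2\ln(1/r_i)/16\pi^2$. This agrees with (\ref{slope}), because $J\simeq2r\ln(1/r)\int dt\,w/t$ at small $r$.

\subsubsection*{The function $J$}

Write $J(r)=\int_0^1dx\,I(a)$, with $a=r/[x(1-x)]$ and $I(a)=\int_0^\infty dt\,w(t)\,a/(a+t)$. In partial fractions $w=\sum_jc_j/(t+t_j)$, where
\beq
(t_j,c_j)=\Big(1,\,-\frac1{\beta^2}\Big),\quad\Big(1\pm\beta,\,\frac{(1\pm\beta)^2}{2\beta^2}\Big),\qquad\sum_jc_j=1 .
\eeq
Hence
\beq
I(a)=\sum_jc_j\,\frac{a\ln(a/t_j)}{a-t_j}=\ln a-\sum_jc_j\ln t_j+O\Big(\frac{\ln a}{a}\Big).
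\eeq
Using $-\int_0^1dx\ln[x(1-x)]=2$, we obtain the first part of (\ref{Jprops}) with
\beq
c(\beta)=2-\frac{(1+\beta)^2\ln(1+\beta)+(1-\beta)^2\ln(1-\beta)}{2\beta^2}=\frac12+\frac{\beta^2}{12}+\dots
\eeq
All coefficients of this series are positive, and $c(1)=2-2\ln2$. Finally, $0<t\,w(t)<1$ for $t>0$, so
\beq
0<aI'(a)=\int_0^\infty dt\;t\,w(t)\,\frac{a}{(a+t)^2}<\int_0^\infty\frac{a\,dt}{(a+t)^2}=1 .
\eeq
Integrating over $x$ gives the second part of (\ref{Jprops}).

\subsubsection*{Leading logarithms}

We use the wavefunction method of \cite{GRwave,IShSu}. For $r_i\gg1$ the vacuum energy is $V=f_0^2/Z_X(M)$, where $f_0$ is the holomorphic parameter. The wavefunctions obey
\beq
\frac{d\ln Z_X}{d\ln Q^2}=-\frac{\lambda^2}{32\pi^2},\qquad
\frac{d\ln Z_\phi}{d\ln Q^2}=-\frac{\lambda^2}{16\pi^2}-\sum_i\frac{k_i^2}{32\pi^2}\,\theta(Q-h_i|S_i|),
\eeq
and $\lambda^2\propto1/Z_XZ_\phi^2$. Let $Q_0$ be a fixed scale just below the two thresholds $h_i|S_i|$, which are comparable. For $Q<Q_0$ these equations give
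\beq
\label{run}
Z_X\propto(\lambda^2)^{-1/5},\qquad
\frac1{\lambda^2(M)}=\frac1{\lambda^2(Q_0)}+\frac52\,\frac{\ln(Q_0^2/M^2)}{16\pi^2}.
\eeq
Now raise $\ln|S_i|^2$ by a small amount $\tau$ at fixed ultraviolet couplings. To leading order $Z_X(Q_0)$ is unchanged, while $\ln Z_\phi(Q_0)$ falls by $k_i^2\tau/32\pi^2$. So $\ln\lambda^2(Q_0)$ rises by $k_i^2\tau/16\pi^2$, and (\ref{run}) gives
\beq
\frac{d\ln V}{d\tau}=\frac15\Big(\frac{\lambda^2(M)}{\lambda^2(Q_0)}-1\Big)\frac{k_i^2(Q_0)}{16\pi^2}
=-\frac{\lambda^2(M)\,k_i^2(Q_0)}{2(16\pi^2)^2}\,\ln\frac{Q_0^2}{M^2}.
\eeq
Since $V=f^2(M)$, this is (\ref{slope}) with $J\simeq\ln r_i$ and running couplings. It holds to all orders in the leading logarithms, and it is an independent check of the sign and coefficient of (\ref{slope}).

\subsubsection*{Sfermion masses}

Up to an overall factor and phases, ${\cal M}=\bigl(\begin{smallmatrix}\xi&1\\1&z\end{smallmatrix}\bigr)$ with $\xi=y_0X/y_1S_1$, so that $|\Lambda_G|=z|F_\xi|$. Define $u(\xi)$ by $\sigma_+/\sigma_-=e^u$. Then
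\beq
\cosh u=\frac{2+z^2+|\xi|^2}{2\,|1-z\xi|},\qquad
\sum_n(\ln\sigma_n^2)^2=\tfrac12\big(\ln|\det{\cal M}|^2\big)^2+2u^2 .
\eeq
From (\ref{soft2}), $\Lambda_S^2=\frac12|\Lambda_G|^2+|F_\xi|^2\,\partial\bar\partial u^2$. At $\xi=0$ we have $z=2\sinh(u/2)$ and
\beq
|\partial\cosh u|=\frac z2\cosh u,\qquad \partial\bar\partial\cosh u=\frac12+\frac{z^2}4\cosh u .
\eeq
The chain rule then gives
\beq
\partial\bar\partial u^2=\frac u{\sinh u}+\frac{z^2}2\,\coth u\;\frac{\sinh u\cosh u-u}{\sinh^2u},
\eeq
from which (\ref{LS}) follows.

\end{document}
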